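\documentclass[11pt]{article}

\usepackage{amsthm, amsmath, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{Sid}{Sidorenko's conjecture}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\Ent}{\mathbb{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}}

\title{Sidorenko's Inequality for Small Blow-ups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A bipartite graph is called Sidorenko if its homomorphism density in every graph is at least what one would predict from a random graph of the same edge density. Sidorenko and Erd\H{o}s--Simonovits conjectured that all bipartite graphs have this property, but a counterexample has recently been announced. Nevertheless, Conlon and Lee showed that every bipartite graph with bipartition $A\cup B$ becomes Sidorenko once each vertex of $B$ is replaced by $p$ copies, for a suitable $p$. Their theorem gives $p=|A|!$ and a refinement by Coregliano gives a bound exponential in $|A|$.

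We prove a criterion, phrased in terms of orderings of $A$, which contains both of these results and implies that $p=|A|-1$ is enough whenever $|A|\geq 2$. For almost all balanced bipartite graphs, it gives $p=O(\log|A|)$. We also show that $p$ can be bounded in terms of the maximum degree alone and that $p=8$ is enough for the subdivision of any regular graph.
\end{abstract}

\section{Introduction}

How few copies of a fixed graph $H$ can a large graph of given edge density contain? When $H$ is bipartite, random graphs are the natural candidates for the minimum, and Erd\H{o}s and Simonovits~\cite{ES84} and Sidorenko~\cite{Sid93} conjectured that nothing does asymptotically better. To state this precisely, write $t_H(G)$ for the \emph{homomorphism density} of $H$ in $G$, the proportion of maps from $V(H)$ to $V(G)$ that send edges to edges, and call $H$ \emph{Sidorenko} if
\[
t_H(G)\geq t_{K_2}(G)^{e(H)}
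\]
for every graph $G$.

\begin{Sid}
Every bipartite graph is Sidorenko.
\end{Sid}

The first examples, among them trees, even cycles and complete bipartite graphs, can be found in~\cite{Sid93}. Hatami~\cite{H10} added the hypercubes by studying graph norms, a line of work extended by Conlon and Lee~\cite{CL17} using reflection groups, while Conlon, Fox and Sudakov~\cite{CFS10} dealt with all graphs in which some vertex is adjacent to the whole of the opposite part. Entropy and convexity arguments~\cite{CKLL18,KLL16,LS11,Sz15} then produced large recursively defined families. However, a recent preprint from OpenAI~\cite{OAI26} gives a counterexample with $35$ vertices and $66$ edges. This leads one to ask how far a bipartite graph can be from satisfying the inequality.

One way to measure this comes from work of Conlon and Lee~\cite{CL21}. Suppose that $H$ has bipartition $A\cup B$ with $|A|=m$, that $B$ contains $d_k$ vertices of degree $k$ and that the largest degree in $B$ is $r$. Their main theorem says that $H$ is Sidorenko if each $d_k$ is a multiple of $\binom{m}{r}\binom{r}{k}$. Coregliano~\cite{Cor24} weakened this hypothesis to
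\begin{equation}\label{eq:Cor}
d_k=0\quad\text{or}\quad d_k\geq\binom{m}{k}\qquad\text{for each }k\geq 2.
\end{equation}
Now let $H_A^p$ be the \emph{blow-up} of $H$ in which every vertex of $B$ is replaced by $p$ vertices with the same neighbourhood. Conlon and Lee deduced that $H_A^p$ is always Sidorenko for $p=m!$, and~\eqref{eq:Cor} lowers this to $p=\binom{m}{\lfloor m/2\rfloor}$. As far as we know, no subexponential bound valid for all $H$ has been obtained. The reason is that these proofs compare $H$ with a graph in which every $k$-subset of $A$ occurs as a neighbourhood.

Our main result only takes account of the initial segments of those neighbourhoods that are actually present. A \emph{prefix} of a set $F\subseteq[m]=\{1,\dots,m\}$ is a non-empty set of the form $F\cap[i]$ and a \emph{labelling} of $A$ is a bijection $\sigma:A\to[m]$. For non-empty $P\subseteq[m]$, let
\[
w_\sigma(P):=\sum_{\substack{b\in B:\\ P\text{ is a prefix of }\sigma(N(b))}}\big(\deg(b)-|P|\big).
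\]

\begin{theorem}\label{thm:main}
Let $H$ be a bipartite graph with bipartition $A\cup B$ and $|A|=m$. Suppose that there is a random labelling $\sigma$ of $A$, with any distribution, such that every non-empty $P\subseteq[m]$ satisfies
\[
\EE\, w_\sigma(P)=0\quad\text{or}\quad \EE\, w_\sigma(P)\geq m-\max P.
\]
Then $H$ is Sidorenko.
\end{theorem}

When $\sigma$ is uniformly distributed, the hypothesis follows from~\eqref{eq:Cor}, so we recover both of the results quoted above. The gain comes from allowing other distributions, and even a single labelling is useful. For instance, $K_{5,5}\setminus C_{10}$ has neighbourhoods $123$, $234$, $345$, $145$ and $125$. To meet~\eqref{eq:Cor}, one must add five vertices to $B$, whereas Theorem~\ref{thm:main} applies as soon as the first two neighbourhoods are duplicated. In general, the improvement is from exponential to linear. Here and throughout, logarithms are natural.

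\begin{corollary}\label{cor:main}
Let $H$ be a bipartite graph with non-empty parts $A$ and $B$, where every vertex of $B$ has degree at least $\delta\geq1$. Then $H_A^p$ is Sidorenko for every positive integer
\[
p\geq\min\left\{|A|-1,\ 2|B|-1,\ \frac{2|A|}{\delta}\log(5|B|)\right\}.
\]
\end{corollary}

In particular, $p=(4+o(1))\log m$ is enough for almost every bipartite graph with two parts of order $m$, where~\eqref{eq:Cor} would require $p=2^{(1-o(1))m}$.

The proof of Theorem~\ref{thm:main} uses entropy in place of reflection groups. It is built from conditionally independent copies, a device used for information inequalities by Zhang and Yeung~\cite{ZY98} and for counting homomorphisms by Kopparty and Rossman~\cite{KR11}, Szegedy~\cite{Sz15} and Conlon, Kim, Lee and Lee~\cite{CKLL18}. Averaging over $\sigma$ plays the role of the H\"older trick from~\cite{CKLL18,CL21}. The new ingredient is an embedding procedure in which one random vertex stands in for all the vertices of $A$ that have yet to be embedded. This procedure can also be run along a partial order, which gives a bound independent of the order of $H$.

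\begin{theorem}\label{thm:bounded}
If $H$ is a bipartite graph with bipartition $A\cup B$ and maximum degree $\Delta\geq1$, then $H_A^p$ is Sidorenko for every $p\geq\Delta^{2\Delta^2}$.
\end{theorem}

Returning to degree sequences, we show that a somewhat stronger assumption on $d_r$ removes the need for any assumption on the other $d_k$. When $r=o(m)$, the threshold below is $(1+o(1))\binom{m}{r}$.

\begin{theorem}\label{thm:top}
Let $H$ be a bipartite graph with bipartition $A\cup B$, where $|A|=m$ and the largest degree in $B$ is $r\geq2$. If at least $\sum_{k=2}^r\frac{k-1}{r-1}\binom{m}{k}$ vertices of $B$ have degree $r$, then $H$ is Sidorenko.
\end{theorem}

Finally, suppose that all vertices of $B$ have degree $r$, in which case Conlon and Lee~\cite{CL21} showed that $|B|\geq\binom{|A|}{r}$ is sufficient. For sparse graphs, a further argument gives a threshold that is linear in $|A|$.

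\begin{theorem}\label{thm:reg}
Let $H$ be a bipartite graph with bipartition $A\cup B$, where every vertex of $B$ has degree $r\geq2$ and every vertex of $A$ shares a neighbour with at most $D$ other vertices. If
\[
|B|\geq\frac{1}{k-2D}\binom{k}{r}|A|
\]
for some integer $k>2D$, then $H$ is Sidorenko.
\end{theorem}

For $r=2$ and $k=4D$, the condition reads $|B|\geq(4D-1)|A|$. Since a $D$-regular graph on $A$ has $D|A|/2$ edges, we obtain an absolute constant in the following case.

\begin{corollary}\label{cor:eight}
If every edge of a regular graph is replaced by $p\geq8$ internally disjoint paths of length two, then the resulting graph is Sidorenko.
\end{corollary}

Earlier results on such substitutions~\cite{CKLL18,CL21,ILL24,Zh26} either make further assumptions on the graph, such as that it satisfies a conjecture of Kohayakawa, Nagle, R\"odl and Schacht~\cite{KNRS10}, or require a number of paths per edge that is unbounded for sparse graphs. We have not been able to decide whether an absolute constant suffices for every bipartite graph.

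Throughout, we fix a graph $G$ with $n$ vertices and $q:=t_{K_2}(G)>0$. For a tuple $x_F=(x_i)_{i\in F}$ of vertices of $G$, we write $N_G(x_F)$ for their common neighbourhood, which is $V(G)$ if $F$ is empty, and put $\rho(x_F):=|N_G(x_F)|/n$. Thus,
\[
t_H(G)=n^{-|A|}\sum_{x\in V(G)^A}\ \prod_{b\in B}\rho(x_{N(b)}).
\]
All random variables take finitely many values. We write $\Ent$ for entropy and $I(X;Y\mid U)=\Ent(X\mid U)-\Ent(X\mid U,Y)$ for conditional mutual information.

\section{A motivating example}\label{sec:example}

We begin by giving a proof of the well-known fact that $C_6$ is Sidorenko. It rests on two lemmas, which we state in the generality needed later.

Let $\pi$ be the distribution on $V(G)$ given by $\pi(x)=\rho(x)/(qn)$ and let $h$ be its entropy. A random vector $X=(X_i)_{i\in A}$ is \emph{admissible} if each $X_i$ has distribution $\pi$. For non-isolated vertices $x_i$, write $\bar\rho(x_F):=\rho(x_F)/\prod_{i\in F}\rho(x_i)$. We define the \emph{gain} of a set $F\subseteq A$ and the \emph{cost} of $X$ by
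\[
g_X(F):=\EE\log\bar\rho(X_F)\qquad\text{and}\qquad T(X):=\sum_{i\in A}\Ent(X_i)-\Ent(X).
\]
By subadditivity of entropy, the cost is non-negative and does not increase when coordinates are deleted. We will repeatedly use the consequence of Jensen's inequality that, for $f\geq0$,
\begin{equation}\label{eq:Jensen}
\log\sum_x f(x)\geq\EE\log f(X)+\Ent(X),
\end{equation}
with equality if the distribution of $X$ is proportional to $f$. Note also that if $X=(X_1,\dots,X_m)$ is admissible and $e\geq m$, then $\EE\log\rho(X_1)=\log q+\log n-h$, so
\begin{equation}\label{eq:degree}
\begin{split}
e\,\EE\log\rho(X_1)+\Ent(X)-m\log n&=e\log q+(e-m)(\log n-h)-T(X)\\
&\geq e\log q-T(X).
\end{split}
\end{equation}

\begin{lemma}\label{lem:budget}
If some admissible $X=(X_i)_{i\in A}$ satisfies $\sum_{b\in B}g_X(N(b))\geq T(X)$, then $t_H(G)\geq q^{e(H)}$.
\end{lemma}

\begin{proof}
We may assume that $H$ has an edge. Deleting the isolated vertices in $A$ preserves both the hypothesis and $t_H(G)$, so we may also assume that $A=[m]$ with $e(H)\geq m$. By~\eqref{eq:Jensen},
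\[
\log t_H(G)\geq\sum_{b\in B}g_X(N(b))+e(H)\,\EE\log\rho(X_1)+\Ent(X)-m\log n,
\]
which is at least $e(H)\log q$ by~\eqref{eq:degree}.
\end{proof}

A \emph{copy of $Z$ over $U$} is a new random variable $Z'$ drawn, using fresh randomness, from the conditional distribution of $Z$ given the value of $U$. Then $(U,Z')$ is distributed as $(U,Z)$ and, given $U$, the copy $Z'$ is independent of all previously defined variables. The next lemma produces a copy of a random vertex that shares a neighbour with the original in each of several prescribed sets.

\begin{lemma}\label{lem:copy}
Let $Z$ be a random vertex of $G$ and $U$ a random variable. Let $L_1,\dots,L_s$, where $s\geq0$, be subsets of $V(G)$ that are determined by $U$ and always intersect $N_G(Z)$. Then, from $(U,Z)$ and fresh randomness, one can generate a vertex $Z'$ such that $(U,Z')$ is distributed as $(U,Z)$, each $L_j$ always intersects $N_G(Z,Z')$ and the numbers
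\[
\eta_j:=\EE\log\frac{|L_j\cap N_G(Z,Z')|\,|L_j|}{|L_j\cap N_G(Z)|\,|L_j\cap N_G(Z')|}
\]
satisfy $\eta_j\geq0$ for each $j$ and $\sum_{j=1}^s\eta_j\geq I(Z;Z'\mid U)$.
\end{lemma}

\begin{proof}
Given $(U,Z)$, choose $Y_j\in L_j\cap N_G(Z)$ uniformly, independently for each $j$. Let $Y=(Y_1,\dots,Y_s)$ and let $Z'$ be a copy of $Z$ over $(U,Y)$. Since $(U,Y,Z')$ is distributed as $(U,Y,Z)$, we always have $Y_j\in L_j\cap N_G(Z,Z')$.

Fix $J\subseteq[s]$ and let $V=(U,Y_{[s]\setminus J})$. By the choice of $Y$ and the same distributional identity,
\[
\Ent(Y_J\mid V,Z)=\sum_{j\in J}\EE\log|L_j\cap N_G(Z)|,\qquad \Ent(Y_J\mid V,Z')=\sum_{j\in J}\EE\log|L_j\cap N_G(Z')|.
\]
As entropy is at most the logarithm of the size of the support, we also have
\[
\Ent(Y_J\mid V)\leq\sum_{j\in J}\EE\log|L_j|,\qquad \Ent(Y_J\mid V,Z,Z')\leq\sum_{j\in J}\EE\log|L_j\cap N_G(Z,Z')|.
\]
Therefore,
\begin{align*}
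\sum_{j\in J}\eta_j&\geq I(Z;Y_J\mid V)-I(Z;Y_J\mid V,Z')\\
&=I(Z;Z'\mid V)-I(Z;Z'\mid V,Y_J)=I(Z;Z'\mid V).
\end{align*}
Here the first equality comes from expanding $I(Z;Y_J,Z'\mid V)$ in two ways and the second holds because $Z$ and $Z'$ are independent given $(U,Y)$. The choices $J=\{j\}$ and $J=[s]$ give the two required inequalities.
\end{proof}

Now regard $C_6$ as the graph with $A=[3]$ and neighbourhoods $12$, $13$ and $23$. Let $Z$ have distribution $\pi$ and apply Lemma~\ref{lem:copy} twice, each time with the single set $V(G)$. The first application, with $U$ constant, gives a vertex $X_1$ and a number $\eta=\EE\log\bar\rho(X_1,Z)$. The second, with $U=X_1$, gives a vertex $X_2$ and a number $\eta'=\EE\log\bar\rho(X_2,Z)$. Put $X_3=Z$. Since $(X_1,X_2)$ is distributed as $(X_1,Z)$, the three gains are $\eta$, $\eta$ and $\eta'$, while
\[
T(X)=I(X_2;X_1)+I(Z;X_1,X_2)=2I(Z;X_1)+I(Z;X_2\mid X_1)\leq2\eta+\eta'.
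\]
Hence, $t_{C_6}(G)\geq q^6$ by Lemma~\ref{lem:budget}.

The feature to notice is that the relation created between $X_1$ and $Z$ is passed on to every later vertex. It is paid for once by each such vertex and it yields a gain once for each such vertex in a neighbourhood beginning with $1$. These two counts are the quantities $m-\max P$ and $w_\sigma(P)$ in Theorem~\ref{thm:main}.

\section{Embedding along an order}\label{sec:order}

We now carry out this procedure in general. Let $\prec$ be a partial order on $A$. A \emph{proper prefix} of a chain $F$ is a non-empty initial segment $P\neq F$, in which case we write $P\sqsubset F$. Let $\ell(P)$ be the number of $v\in A$ with $v\succ\max P$.

\begin{theorem}\label{thm:order}
Let $\FF$ be a family of chains in $(A,\prec)$ and let $\PP$ be the set of all their proper prefixes. Then there are an admissible vector $X=(X_v)_{v\in A}$ and non-negative numbers $\eta_P$, $P\in\PP$, such that
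\begin{equation}\label{eq:gain}
g_X(F)=\sum_{P\sqsubset F}(|F|-|P|)\,\eta_P\qquad\text{for every }F\in\FF
\end{equation}
and $T(X)\leq\sum_{P\in\PP}(\ell(P)+1)\eta_P$. Moreover, if $\prec$ is a total order, then
\begin{equation}\label{eq:cost}
T(X)\leq\sum_{P\in\PP}\ell(P)\,\eta_P.
\end{equation}
\end{theorem}

The proof has three parts: we construct $X$, compute its gains and then bound its cost.

\begin{proof}
Identify $A$ with $[m]$ in such a way that $u\prec v$ implies $u<v$ and write $X_{\prec v}$ for $(X_u)_{u\prec v}$. For $P\in\PP$, let $P^-:=P\setminus\{\max P\}$, noting that $P^-\in\PP\cup\{\emptyset\}$.

Let $Z$ have distribution $\pi$. We define $X_1,\dots,X_m$ in turn, ensuring that $N_G(X_P,Z)$ is always non-empty for every $P\in\PP\cup\{\emptyset\}$ for which $X_P$ has been defined. This holds for $P=\emptyset$, since $Z$ is never isolated. At step $v$, we apply Lemma~\ref{lem:copy} with $U=X_{\prec v}$ and with one set $L_P=N_G(X_{P^-})$ for each $P\in\PP$ with $\max P=v$. These sets are determined by $U$, because $P$ is a chain, and they intersect $N_G(Z)$ by induction. Let $X_v$ be the resulting vertex $Z'$ and let $\eta_P\geq0$ be the resulting numbers. Then $N_G(X_P,Z)=L_P\cap N_G(Z,X_v)$ is non-empty, so the construction can continue. It has the following properties:
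\begin{enumerate}
\item[(a)] $(X_{\prec v},X_v)$ is distributed as $(X_{\prec v},Z)$, so, in particular, $X$ is admissible;
\item[(b)] given $(X_{\prec v},Z)$, the vertex $X_v$ is independent of $X_{[v-1]}$;
\item[(c)] $c_v:=I(Z;X_v\mid X_{\prec v})\leq\sum_{P\in\PP:\,\max P=v}\eta_P$.
\end{enumerate}

To compute the gains, define
\[
a(P):=\EE\log\frac{\rho(X_P,Z)}{\rho(X_P)\rho(Z)}
\]
for $P\in\PP\cup\{\emptyset\}$. Then $a(\emptyset)=0$ and, for $P\in\PP$,
\[
\eta_P=\EE\log\frac{\rho(X_P,Z)\rho(X_{P^-})}{\rho(X_{P^-},Z)\rho(X_P)}=a(P)-a(P^-).
\]
Suppose that $F\in\FF$ has elements $v_1\prec\dots\prec v_k$ and let $P_i=\{v_1,\dots,v_i\}$. By (a), the pair $(X_{P_i},X_{v_{i+1}})$ is distributed as $(X_{P_i},Z)$. Hence,
\[
g_X(F)=\sum_{i=0}^{k-1}\EE\log\frac{\rho(X_{P_i},X_{v_{i+1}})}{\rho(X_{P_i})\rho(X_{v_{i+1}})}=\sum_{i=0}^{k-1}a(P_i)=\sum_{j=1}^{k-1}(k-j)\eta_{P_j},
\]
which is~\eqref{eq:gain}.

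To bound the cost, suppose that $u\prec v$ and let $S$ be the set of $u'<u$ with $u'\prec v$. By transitivity, $S$ contains every $u'\prec u$. Using (b), we find that
\[
I(Z;X_u\mid X_S)=\Ent(X_u\mid X_S)-\Ent(X_u\mid X_S,Z)\leq\Ent(X_u\mid X_{\prec u})-\Ent(X_u\mid X_{\prec u},Z)=c_u.
\]
Summing over all $u\prec v$, the chain rule gives $I(Z;X_{\prec v})\leq\sum_{u\prec v}c_u$. Therefore, by (a),
\[
\Ent(X_v\mid X_{\prec v})=\Ent(Z\mid X_{\prec v})\geq h-\sum_{u\prec v}c_u.
\]
If the order is total, the left-hand sides add up to $\Ent(X)$, so $T(X)\leq\sum_v\sum_{u\prec v}c_u$ and~\eqref{eq:cost} follows from (c). In general, (b) implies that
\[
\Ent(X_v\mid X_{[v-1]})\geq\Ent(X_v\mid X_{[v-1]},Z)=\Ent(X_v\mid X_{\prec v})-c_v\geq h-\sum_{u\preceq v}c_u.
\]
Thus, $T(X)\leq\sum_v\sum_{u\preceq v}c_u$ and we again conclude by (c).
\end{proof}

\section{Choosing the order}\label{sec:choose}

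Our main theorem follows by comparing the coefficients in~\eqref{eq:gain} and~\eqref{eq:cost}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:order} to $[m]$ with its usual order, taking $\FF$ to be the family of sets that occur as some $\sigma(N(b))$ with positive probability. Every $P\in\PP$ has $\EE\,w_\sigma(P)>0$ and, hence, $\EE\,w_\sigma(P)\geq m-\max P=\ell(P)$. Since the $\eta_P$ are non-negative,
\[
\EE_\sigma\sum_{b\in B}g_X(\sigma(N(b)))=\sum_{P\in\PP}\eta_P\,\EE\,w_\sigma(P)\geq\sum_{P\in\PP}\ell(P)\eta_P\geq T(X).
\]
There is therefore a fixed labelling $\sigma$ with $\sum_b g_X(\sigma(N(b)))\geq T(X)$, and Lemma~\ref{lem:budget} applies to the vector $(X_{\sigma(a)})_{a\in A}$.
\end{proof}

To see that this includes~\eqref{eq:Cor}, let $\sigma$ be uniform and suppose that $|P|=s$ and $\ell=m-\max P\geq1$. Exactly $\binom{\ell}{k-s}$ sets of size $k$ have $P$ as a prefix, so
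\begin{equation}\label{eq:uniform}
\EE\,w_\sigma(P)=\sum_{k=s+1}^m\frac{d_k}{\binom{m}{k}}\binom{\ell}{k-s}(k-s)=\ell\sum_{k=s+1}^m\frac{d_k}{\binom{m}{k}}\binom{\ell-1}{k-s-1}.
\end{equation}
Under~\eqref{eq:Cor}, each term in the last sum is either $0$ or at least $1$, as required. For blow-ups, we use a single labelling instead.

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Let $m=|A|$. We will list the vertices of $A$ so that the following holds.
\begin{enumerate}
\item[$(*)$] For each $b\in B$ and $1\leq j<\deg(b)$, the $(j+1)$-st neighbour of $b$ in the list is in position at most $pj+1$.
\end{enumerate}
Given such a list, let $\sigma$ assign the label $m+1-i$ to the vertex in position $i$. If $P\sqsubset\sigma(N(b))$ and $j=\deg(b)-|P|$, then $\max P$ is the label of the $(j+1)$-st neighbour of $b$, so $m-\max P\leq pj$. In $H_A^p$, the $p$ copies of $b$ contribute $pj$ to $w_\sigma(P)$, so Theorem~\ref{thm:main} applies.

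If $p\geq m-1$, then every list satisfies $(*)$.

If $p\geq2|B|-1$, we build the list in rounds. In each round, every $b\in B$ in turn appends one of its unlisted neighbours, if it has one. Isolated vertices are placed at the end. After $j+1$ rounds, each $b$ with $\deg(b)>j$ has at least $j+1$ neighbours in the list, whose length is at most $(j+1)|B|\leq(2|B|-1)j+1$. Thus, $(*)$ holds.

If $p\geq(2m/\delta)\log(5|B|)$, we take a uniformly random list. Fix $b$ and $j\geq1$ with $t:=pj+1\leq m$ and let $R$ be the number of neighbours of $b$ in the first $t$ positions. Then $\EE\,2^{-R}$ is the average product of $t$ out of $m$ numbers, of which $\deg(b)$ equal $1/2$ and the rest equal $1$. By Maclaurin's inequality,
\[
\EE\,2^{-R}\leq\left(1-\frac{\delta}{2m}\right)^t\leq(5|B|)^{-j}.
\]
By Markov's inequality, $R\leq j$ with probability at most $2^j(5|B|)^{-j}\leq(2/5)^j/|B|$. Hence, $(*)$ fails with probability at most $\sum_{j\geq1}(2/5)^j<1$.
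\end{proof}

The \emph{shadow} of $H$ is the graph on $A$ in which two vertices are adjacent if they have a common neighbour in $H$. When the shadow has bounded degree, there is a suitable partial order in which every element has few elements above it.

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
The shadow has maximum degree at most $D:=\Delta(\Delta-1)$, so it has a proper colouring with colours in $[D+1]$. Write $u\prec v$ if $u\neq v$ and the shadow contains a path from $u$ to $v$ along which the colours increase. Each $N(b)$ is a clique in the shadow and, hence, a chain. The paths in question have length at most $D$, so every non-empty chain $P$ satisfies
\[
\ell(P)+1\leq1+D+\dots+D^D\leq(D+1)^D\leq\Delta^{2\Delta^2}\leq p.
\]
Theorem~\ref{thm:order} with $\FF=\{N(b):b\in B\}$ now gives
\[
p\sum_{b\in B}g_X(N(b))\geq p\sum_{P\in\PP}\eta_P\geq T(X)
\]
and the result follows by applying Lemma~\ref{lem:budget} to $H_A^p$.
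\end{proof}

\section{Vertices of lower degree}\label{sec:top}

For Theorem~\ref{thm:top}, the gains of large neighbourhoods must make up for a shortage of small ones. To compare them, we pass to a symmetric distribution for which the gain of a set is a convex function of its size. The argument uses the symmetry that swaps two vertices of $A$, as do the proofs in~\cite{CL17,Cor24}.

\begin{proof}[Proof of Theorem~\ref{thm:top}]
Identify $A$ with $[m]$ and note that $e:=e(H)>(r-1)d_r\geq\binom{m}{2}$, so $e\geq m$. For $m$-tuples $x$ of non-isolated vertices of $G$, define
\[
f(x):=\prod_{i=1}^m\rho(x_i)^{e/m}\prod_{F\subseteq[m],\ 2\leq|F|\leq r}\bar\rho(x_F)
\]
and let $\Lambda:=n^{-m}\sum_xf(x)$. Apply Theorem~\ref{thm:order} to the usual order and the family $\FF$ of all sets $F$ with $2\leq|F|\leq r$. Each $P\in\PP$ is a proper prefix of the $\ell(P)$ sets $P\cup\{v\}\in\FF$ with $v>\max P$, so the resulting vector satisfies $\sum_{F\in\FF}g_X(F)\geq T(X)$. Thus,~\eqref{eq:Jensen} and~\eqref{eq:degree} give $\Lambda\geq q^e$.

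Now let $X^*$ have distribution proportional to $f$. This distribution is invariant under permuting coordinates. For $0\leq k\leq r$, let $\gamma_k:=\EE\log\bar\rho(X^*_{[k]})$, so that $\gamma_0=\gamma_1=0$. Using~\eqref{eq:Jensen} for $t_H(G)$ and its equality case for $\Lambda$, we obtain
\begin{align*}
\log t_H(G)&\geq\sum_{k=2}^rd_k\gamma_k+e\,\EE\log\rho(X_1^*)+\Ent(X^*)-m\log n\\
&=\log\Lambda+\sum_{k=2}^r\left(d_k-\binom{m}{k}\right)\gamma_k.
\end{align*}
We claim that $\gamma_{j+1}-2\gamma_j+\gamma_{j-1}\geq0$ for $1\leq j<r$. This implies that $0\leq\gamma_k\leq\frac{k-1}{r-1}\gamma_r$ for $2\leq k\leq r$. The last sum is then at least $\big(d_r-\sum_{k=2}^r\frac{k-1}{r-1}\binom{m}{k}\big)\gamma_r\geq0$, which proves the theorem.

To verify the claim, condition on $X^*_{[m-2]}=x_{[m-2]}$. Let $\Omega$ be the set of values that $X^*_{m-1}$, or equivalently $X_m^*$, can then take. For $S\subseteq[m-2]$ with $|S|\leq r-2$, define a matrix indexed by $\Omega$ by
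\[
M_S(z,z'):=\frac{\rho(x_S,z,z')\rho(x_S)}{\rho(x_S,z)\rho(x_S,z')}.
\]
If $y$ is uniform in $N_G(x_S)$, then the variables $\mathbf{1}[y\in N_G(z)]\,\rho(x_S)/\rho(x_S,z)$, $z\in\Omega$, have mean $1$ and covariances $M_S(z,z')-1$. Hence, writing $J$ for the all-ones matrix, both $M_S-J$ and $M_S$ are positive semidefinite.

By the definition of $f$, the conditional distribution of $(X^*_{m-1},X^*_m)$ is $\phi(z)\phi(z')\prod_SM_S(z,z')$ for some positive function $\phi$ on $\Omega$. Fix $S$ with $|S|=j-1$ and let
\[
R(z,z'):=\phi(z)\phi(z')\prod_{S'\neq S}M_{S'}(z,z').
\]
This matrix has non-negative entries and is positive semidefinite by the Schur product theorem. Its inner product with $M_S-J$ is therefore non-negative, so
\[
\EE\left[M_S(X^*_{m-1},X^*_m)^{-1}\ \middle|\ X^*_{[m-2]}=x_{[m-2]}\right]\leq\sum_{z,z'}R(z,z')\leq\sum_{z,z'}R(z,z')M_S(z,z')=1.
\]
By Jensen's inequality, the conditional expectation of $\log M_S(X^*_{m-1},X^*_m)$ is non-negative. Its average over $x_{[m-2]}$ is $\gamma_{j+1}-2\gamma_j+\gamma_{j-1}$, which proves the claim.
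\end{proof}

\section{From cliques to sparse graphs}\label{sec:sparse}

Theorem~\ref{thm:reg} relies on a general lemma, which turns a distribution on $k$ coordinates into one indexed by an arbitrarily large graph of bounded degree, with little change in the cost per coordinate.

\begin{lemma}\label{lem:spread}
Let $Z=(Z_1,\dots,Z_k)$ have identically distributed coordinates and let $\Gamma$ be a graph on $m$ vertices with maximum degree at most $D<k/2$. Then there are a proper colouring $c:V(\Gamma)\to[k]$ and a random vector $X=(X_v)_{v\in V(\Gamma)}$ such that $X_Q$ is distributed as $(Z_{c(v)})_{v\in Q}$ for every clique $Q$ of $\Gamma$ and
\[
T(X)\leq\frac{m}{k-2D}\,T(Z).
\]
\end{lemma}

Let us first see how this implies the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
We may assume that $B$ is non-empty, so that $D\geq r-1$ and $k\geq r$. Apply Theorem~\ref{thm:order} to the usual order on $[k]$ and $\FF=\binom{[k]}{r}$, calling the resulting vector $X'$. As in~\eqref{eq:uniform}, the coefficient of $\eta_P$ in $\sum_{F\in\FF}g_{X'}(F)$ is a positive integer multiple of $\ell(P)$, so this sum is at least $T(X')$.

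Let $Z$ be obtained from $X'$ by applying an independent, uniformly random permutation to its coordinates. Then $Z$ is admissible and, by conditioning on the permutation, $\Ent(Z)\geq\Ent(X')$. Moreover, all $r$-sets have the same gain $\gamma$ with respect to $Z$, namely, the average of the $g_{X'}(F)$. Hence, $\binom{k}{r}\gamma\geq T(Z)\geq0$. Applying Lemma~\ref{lem:spread} to $Z$ and the shadow of $H$, we obtain an admissible $X$ with
\[
\sum_{b\in B}g_X(N(b))=|B|\gamma\geq\frac{|A|}{k-2D}\binom{k}{r}\gamma\geq T(X).
\]
Lemma~\ref{lem:budget} completes the proof.
\end{proof}

In proving the lemma, the danger is that the cost of a vertex may be as large as the sum of the costs of its earlier neighbours, which is what makes the bound in Theorem~\ref{thm:bounded} so large. We avoid this by choosing the colouring at random, so that the inherited cost is shared among all $k$ colours. Randomising the amount of conditioning in this way is reminiscent of the pinning lemma of Montanari~\cite{M08}.

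\begin{proof}[Proof of Lemma~\ref{lem:spread}]
Write $Z_{>j}=(Z_{j+1},\dots,Z_k)$. Given a proper colouring $c$, we define the $X_v$ in order of increasing colour, breaking ties arbitrarily. If $c(v)=j$ and $S(v)$ is the set of neighbours of $v$ with colour less than $j$, we let $X_v$ be a copy of $Z_j$ over $(X_{S(v)},Z_{>j})$. Note that the joint distribution of $Z$ and the $X_u$ with $c(u)<j$ depends only on the coloured subgraph induced by these vertices $u$.

We first show, by induction on $|Q|$, that if $Q$ is a clique with largest colour $j$, then $(X_Q,Z_{>j})$ is distributed as $((Z_{c(u)})_{u\in Q},Z_{>j})$. Let $v\in Q$ have colour $j$ and put $Q'=Q\setminus\{v\}$. Since $Q'\subseteq S(v)$, the triple $(X_{Q'},X_v,Z_{>j})$ is distributed as $(X_{Q'},Z_j,Z_{>j})$. This is what we need if $Q'$ is empty and otherwise the induction hypothesis for $Q'$ finishes the step. In particular, every $X_v$ is distributed as $Z_1$.

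It remains to choose $c$ so that the cost is small. For $v$ of colour $j$, let
\[
\kappa_v(\Gamma,c):=I(Z_j;X_{S(v)},Z_{>j}).
\]
By the definition of a copy, $\kappa_v(\Gamma,c)$ equals the mutual information between $X_v$ and the collection of all variables defined before it, including $Z$. Hence, $T(X)\leq\sum_v\kappa_v(\Gamma,c)$. It therefore suffices to prove that, for a uniformly random proper colouring $c$ and every vertex $v$,
\begin{equation}\label{eq:kappa}
\EE_c\,\kappa_v(\Gamma,c)\leq\frac{T(Z)}{k-2D}.
\end{equation}
We do this by induction on the order of $\Gamma$, the statement being vacuous when $\Gamma$ has no vertices.

Fix a proper colouring $c'$ of $\Gamma-v$ and run the construction for $(\Gamma-v,c')$. Let $u_1,\dots,u_t$ be the neighbours of $v$ in $\Gamma$, in the order in which they are treated. For $j\in[k]$, let $S_j=\{u_i:c'(u_i)<j\}$, which is an initial segment of this sequence, and put
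\[
\lambda_j:=I(Z_j;X_{S_j},Z_{>j})\geq0.
\]
If giving $v$ the colour $j$ extends $c'$ to a proper colouring $c$ of $\Gamma$, then $\kappa_v(\Gamma,c)=\lambda_j$. By the chain rule,
\begin{align*}
\sum_{j=1}^k\lambda_j&=\sum_{j=1}^kI(Z_j;Z_{>j})+\sum_{i=1}^t\sum_{j>c'(u_i)}I(Z_j;X_{u_i}\mid Z_{>j},X_{u_1},\dots,X_{u_{i-1}})\\
&=T(Z)+\sum_{i=1}^tI(Z_{>c'(u_i)};X_{u_i}\mid X_{u_1},\dots,X_{u_{i-1}})\\
&\leq T(Z)+\sum_{i=1}^t\kappa_{u_i}(\Gamma-v,c'),
\end{align*}
where the inequality holds because $Z$ and $X_{u_1},\dots,X_{u_{i-1}}$ are all defined before $X_{u_i}$. Every $c'$ has at least $k-D$ proper extensions, so $\Gamma$ has at least $k-D$ times as many proper colourings as $\Gamma-v$. Summing over $c'$ and applying the induction hypothesis, we conclude that
\[
\EE_c\,\kappa_v(\Gamma,c)\leq\frac{1}{k-D}\left(T(Z)+D\cdot\frac{T(Z)}{k-2D}\right)=\frac{T(Z)}{k-2D},
\]
which is~\eqref{eq:kappa}.
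\end{proof}

\section{Concluding remarks}

The main question left open is whether there is an absolute constant $p$ such that $H_A^p$ is Sidorenko for every bipartite $H$. The counterexample in~\cite{OAI26} rules out $p=1$, but we know of no graph for which $p=2$ fails. The loss in our argument arises because a relation created for one prefix is inherited by every later vertex, whether or not that vertex needs it. It would also be interesting to know whether the threshold in Theorem~\ref{thm:top} can be lowered to exactly $\binom{m}{r}$. The case $r=m$ of this statement is the theorem of Conlon, Fox and Sudakov~\cite{CFS10}.

We end with an application of Lemma~\ref{lem:spread} to graphs that need not be bipartite. For a graphon, that is, a symmetric measurable function $W:[0,1]^2\to[0,1]$, let $t_\Gamma(W)$ be the integral of $\prod_{uv\in E(\Gamma)}W(x_u,x_v)$. Say that $W$ is \emph{$d$-locally dense} if $\int_{S\times S}W\geq d|S|^2$ for all measurable $S$. The conjecture of Kohayakawa, Nagle, R\"odl and Schacht~\cite{KNRS10}, which is known to hold for cliques, asserts that $t_\Gamma(W)\geq d^{e(\Gamma)}$ for all such $W$. Writing $W^p$ for the pointwise power, Zhao~\cite{Zh26} proved the relaxation $t_\Gamma(W^p)\geq d^{\,p\cdot e(\Gamma)}$ for $p\geq\binom{v(\Gamma)}{2}/e(\Gamma)$. Combined with the case of cliques, the following result shows that $p=8$ is enough for all regular graphs.

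\begin{corollary}
Let $\Gamma$ be a $D$-regular graph, where $D\geq1$, let $W$ be a graphon and define $d\geq0$ by $t_{K_{4D}}(W)=d^{\binom{4D}{2}}$. Then $t_\Gamma(W^8)\geq d^{\,8e(\Gamma)}$.
\end{corollary}

\begin{proof}
Both sides are continuous in the $L^1$-norm, so we may assume that $W$ is a step function given by an $n\times n$ matrix and that $d>0$. Let $k=4D$ and $m=v(\Gamma)$. Let $Z\in[n]^k$ take the value $z$ with probability $n^{-k}\prod_{i<j}(W(z_i,z_j)/d)$ and put $\gamma:=\EE\log(W(Z_1,Z_2)/d)$ and $\theta:=\log n-\Ent(Z_1)\geq0$. By symmetry,
\[
\binom{k}{2}\gamma=k\log n-\Ent(Z)=k\theta+T(Z)\geq0.
\]
The vector $X$ given by Lemma~\ref{lem:spread} therefore satisfies
\[
m\log n-\Ent(X)=m\theta+T(X)\leq\frac{m}{2D}\binom{k}{2}\gamma=m(4D-1)\gamma\leq8e(\Gamma)\gamma.
\]
Hence, by~\eqref{eq:Jensen},
\[
\log t_\Gamma(W^8)\geq8e(\Gamma)(\gamma+\log d)+\Ent(X)-m\log n\geq8e(\Gamma)\log d.\qedhere
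\]
\end{proof}

\end{document}
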